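\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\I}{{\mathbf 1}}
\newcommand{\F}{{\cal F}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{defn}{Definition}[section]
\newtheorem{theo}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{rem}[defn]{Remark}
\newenvironment{proof}{\noindent{\bf Proof }}{\hfill$\Box$\medskip}

\begin{document}
\centerline{\LARGE \sf Weak and strong solutions for perturbed}
\vspace{0.4cm}
\centerline{\LARGE \sf Brownian motion reflected on a moving boundary}
\vspace{1cm}

\noindent{\bf Summary}: Let $\nu<1$, $x\ge 0$, and let $b$ be continuous and locally of
bounded variation, with $b(0)=0$. We show that the equation
$$
W_t=(1-\nu)x+B_t+\nu\sup_{s\le t}W_s+\frac12L^0_t(W-b),\qquad W_t\ge b(t),
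$$
has a weak solution if and only if
$$
\liminf_{h\downarrow0}\frac{b(t)-b(t-h)}{\sqrt h}\le 0\qquad\mbox{for $|db|$-a.e. }t>0.
$$
The solution is always unique in law. If $\nu\le\frac12$, it is pathwise unique and strong.
If $\nu>\frac12$, there is a critical value $c_*(\nu)\in(0,\infty)$ for the curves
$b(t)=c\sqrt t$ and $x=0$: the solution is pathwise unique and strong for $0<c<c_*(\nu)$,
and there is no strong solution for $c>c_*(\nu)$.
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
Let $B$ be a standard Brownian motion, $\nu<1$, $x\ge0$, and let $b:[0,\infty)\to\R$ be
continuous and locally of bounded variation, with $b(0)=0$. Perturbed Brownian motion
reflected on $b$ is a continuous semimartingale $W$ with
\begin{equation}\label{main}
W_t=(1-\nu)x+B_t+\nu M_t+\frac12L^0_t(W-b),\qquad W_t\ge b(t),
\end{equation}
where $M_t=\sup_{s\le t}W_s$ and $L^0$ is the right local time at zero. The two singular
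terms act separately as long as $M_t>b(t)$. The difficulty lies at the times when the curve
meets the running maximum.

For $b\equiv0$, $x=0$, pathwise uniqueness was proved by Le Gall and Yor \cite{LGY} for
$\nu<\frac12$, and the remaining range was settled by Davis \cite{D} and by Chaumont and
Doney \cite{CD}. Moving boundaries were taken up by Wang \cite{W}, who proved strong
existence and pathwise uniqueness for all $\nu<1$ under the condition
\begin{equation}\label{PB}
\sup\{(b(t)-b(s))^+:\ 0\le s<t\le T,\ t-s\le h\}=o(\sqrt h)\quad\mbox{for every }T.
\end{equation}
For each $\alpha<\frac12$, Wang also constructed an increasing $\alpha$-H\"older curve for
which there is no solution from $x=0$. These results leave two questions open. For which
curves does (\ref{main}) have a solution? And is a solution unique and strong whenever it
exists, as it is for $b\equiv0$?

We answer both. Equation (\ref{main}) has a weak solution if and only if
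\begin{equation}\label{crit}
\liminf_{h\downarrow0}\frac{b(t)-b(t-h)}{\sqrt h}\le 0\qquad\mbox{for $|db|$-a.e. }t>0
\end{equation}
(Theorem \ref{exist}). The condition involves neither $\nu$ nor $x$. In terms of a modulus
of continuity $\varphi$ it becomes the test $\int_0 dh/(\sqrt h\,\varphi(h))=\infty$
(Theorem \ref{modulus}). Thus the modulus $\sqrt h\log(1/h)$ guarantees existence, and
$\sqrt h\log^{1+\varepsilon}(1/h)$ does not. Uniqueness in law holds for every curve
(Theorem \ref{law}). Pathwise uniqueness holds for every curve if and only if
$\nu\le\frac12$. Indeed, for $\nu>\frac12$ it fails for $b(t)=c\sqrt t$ above a critical
value of $c$ (Theorem \ref{phase}), so that $o(\sqrt h)$ cannot be replaced by
$O(\sqrt h)$ in (\ref{PB}).

We now describe the proofs. The local time is first replaced by an unknown regulator, i.e.\
we consider
\begin{equation}\label{reg}
W_t=(1-\nu)x+B_t+\nu M_t+K_t,\qquad W\ge b,\qquad \int_0^\infty(W-b)\,dK=0,
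\end{equation}
with $K$ continuous, nondecreasing, and $K_0=0$. This makes sense for every continuous $b$.
As observed in \cite{W}, it is a Skorokhod problem in the quadrant for the pair
$(W-b,M-W)$. Its noise is degenerate and its drift is singular in time, so the theorem of
Taylor and Williams \cite{TW} on uniqueness in law does not apply. Moreover, for $\nu>0$
two solutions with the same noise do not stay ordered. What we use instead is an order
between laws. In section \ref{S2} we show that the time at which a Brownian motion reflected
on a curve reaches a given level is stochastically increasing in its starting time. The
passage times of an arbitrary solution of (\ref{reg}) can then be enclosed between a Markov
chain and the same chain shifted by one step.

The next step is to decide when $K=\frac12L^0(W-b)$. By Tanaka's formula this holds exactly
when $|db|$ does not charge the times $t$ with $\PP(W_t=b(t))>0$. For $\nu=0$ these are the
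times of the heat atoms of Burdzy, Chen and Sylvester \cite{BCS}. Whether a single $t$ is
such a time is a question about upper functions of Brownian motion. We only need the answer
for $|db|$-a.e.\ $t$, and then it is much simpler. If (\ref{crit}) fails, $db$ charges a
null set whose gaps have summable square roots, and at almost every point of such a set the
Brownian increments are negligible against those of $b$. This is done in section \ref{S3}.

Strong solutions for $\nu>\frac12$ are treated in section \ref{root}. As in \cite{CD} and
\cite{W}, we count the round trips of $W$ between its maximum and the curve. Each of them
multiplies a small perturbation by $\nu/(1-\nu)>1$. For $b(t)=c\sqrt t$ their frequency on
a logarithmic scale is a constant, and the order between laws shows that it increases
with $c$. The critical value is reached when the amplification balances Brownian scaling.
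Failure of pathwise uniqueness through repeated oblique reflections was found by Bass and
Burdzy \cite{BB2} for planar Brownian motion in a quadrant. In our case the noise is
one-dimensional, and by \cite{CD} the reflections alone never destroy uniqueness. It is the
curve that does so.

We do not decide whether the solution is strong at $c=c_*(\nu)$, and for $\nu>\frac12$ we
have no criterion for strong solvability that covers all curves (see Remark \ref{open}).

\section{Existence and uniqueness of the perturbed reflected process}
\subsection{Weak solutions of (\ref{main})}
\subsubsection{The Skorokhod problem associated to (\ref{reg})}\label{S1}
A (weak) solution is defined on a filtered probability space which satisfies the usual
conditions and on which $B$ is an $(\F_t)$-Brownian motion. It is strong if it is adapted
to the completed filtration of $B$. We write $\osc(f;I)$ for the oscillation of $f$ on $I$,
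and
$$
a:=1-\nu>0,\qquad r:=\frac{\nu}{1-\nu}>-1 .
$$
In sections \ref{S1} and \ref{S2} the curve $b$ is only assumed to be continuous. We also
start (\ref{reg}) from arbitrary data $(s,w,m)$ with $b(s)\le w\le m$. This means $K_s=0$ and
$$
W_t=w+B_t-B_s+\nu(M_t-m)+K_t,\qquad M_t=m\vee\sup_{s\le u\le t}W_u,\qquad t\ge s .
$$
Put
$$
X:=W-b,\qquad Y:=M-W,\qquad F:=X+Y=M-b,\qquad V:=a(M-m).
$$
Then (\ref{reg}) is equivalent to
\begin{equation}\label{quad}
dX=dB-db+dK+r\,dV,\qquad dY=-dB-dK+dV,\qquad X,Y\ge0,
\end{equation}
where $K,V$ are continuous and nondecreasing, $dK$ is carried by $\{X=0\}$, and $dV$ by
$\{Y=0\}$. Near a time at which $F>0$ only one of $K,V$ can move, and it is given by
Skorokhod's lemma \cite[VI.(2.1)]{RY}. Hence, for every driving path, a solution started
with $F>0$ exists and is unique until $F$ vanishes (cf.\ \cite{LGY}, \cite[Section 2]{W}).

The next proposition belongs to the known theory of the Skorokhod problem (see \cite{HR},
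and \cite{BB1} for the critical case). We include the short proof.

\begin{prop}\label{basic}
Equation (\ref{reg}) has a weak solution for all initial data. If $\nu\le\frac12$, the
solution is pathwise unique and strong.
\end{prop}
\begin{proof}
By Skorokhod's lemma, (\ref{quad}) is equivalent to
\begin{eqnarray*}
K_t&=&\sup_{s\le u\le t}\big(b(u)-w-B_u+B_s-rV_u\big)^+,\\
V_t&=&\sup_{s\le u\le t}\big(B_u-B_s+K_u-m+w\big)^+ .
\end{eqnarray*}
If $\nu<0$, then $|r|<1$. Inserting the second equation into the first gives a strict
contraction in the uniform norm, whose Picard iterates are adapted. If $\nu\ge0$, replace
$V_u$ by $V_{(u-\varepsilon)\vee s}$ in the first equation and solve step by step. Since
$rV$ is nondecreasing, the increment of $K$ over an interval $I$ is at most
$\osc(B-b;I)$, and that of $V$ is at most $\osc(B;I)+\osc(B-b;I)$. So the laws of $(B,K,V)$
are tight as $\varepsilon\downarrow0$. Any limit satisfies both equations, and the
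increments of $B$ remain independent of the past of $(B,K,V)$.

Let $\nu\le\frac12$, i.e.\ $|r|\le1$, and let $\delta$ denote the difference of two
solutions with the same data and noise. Then $\delta X=\delta K+r\,\delta V$ and
$\delta Y=\delta V-\delta K$ are continuous and of bounded variation. We have
$$
\sgn(\delta X)\,d\delta K=-|d\delta K|\ \mbox{ on }\{\delta X\ne0\},\qquad
\sgn(\delta Y)\,d\delta V=-|d\delta V|\ \mbox{ on }\{\delta Y\ne0\}.
$$
Where both differences are nonzero, this gives
$d(|\delta X|+|\delta Y|)\le(|r|-1)|d\delta V|\le0$. On $\{\delta X=0\}$ we have
$d\delta X=0$, hence $d\delta Y=(1+r)\,d\delta V$ and $d|\delta Y|\le0$. On
$\{\delta Y=0\}$ we have $d\delta X=(1+r)\,d\delta K$ and $d|\delta X|\le0$. Thus
$\delta X=\delta Y=0$. The solution is strong by the Yamada-Watanabe theorem in the general
form of \cite{Ku}.
\end{proof}

\subsubsection{Identification of the law of a solution to (\ref{reg}) through its passage
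times}\label{S2}
Let $0\le\nu<1$. For later use we allow the noise in (\ref{reg}) to be $\sigma B$ with
$\sigma>0$. Fix a time $t_1$ and $\varepsilon>0$. For $y\in\R$, $u\ge0$, let $H^y_u$ be the
first time $t\ge u$ at which
\begin{equation}\label{rho}
\max\Big\{\sigma(B_t-B_u),\ \sup_{u\le v\le t\wedge t_1}\big(b(v)-y+\sigma(B_t-B_v)\big)\Big\}
\end{equation}
is at least $a\varepsilon$, where $\sup\emptyset=-\infty$. The process (\ref{rho}) is
$\sigma(B-B_u)$ reflected on the curve $b-y$, the curve being removed after time $t_1$.

\begin{prop}\label{mono}
The law of $H^y_u$ is stochastically nondecreasing in $u$ and stochastically nonincreasing
in $\sigma$.
\end{prop}
\begin{proof}
Fix $t\ge u$ and put $R_v:=\max_{v\le q\le t}(B_q-B_v)$. By L\'evy's theorem
$(R_{t-h})_{0\le h\le t}$ has the law of $|\beta|$, where $\beta$ is a Brownian motion.
Taking the maximum of (\ref{rho}) over $[u,t]$ we obtain
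$$
\PP(H^y_u>t)=\PP\big(\beta\in A_u,\ \sigma|\beta_{t-u}|<a\varepsilon\big),
$$
where
$$
A_u:=\{\omega:\ \sigma|\omega_{t-v}|<a\varepsilon+y-b(v)\ \mbox{ for all }
v\in[u,t\wedge t_1]\}.
$$
This probability is nonincreasing in $\sigma$. Let $u<u'\le t$. The set $A_{u'}$ contains
$A_u$, is convex and symmetric, and depends only on the path up to time $t-u'$. Wiener
measure is log-concave \cite{Bo}. Therefore, as in Anderson's inequality \cite{A},
$$
g\mapsto\PP\big(\beta\in A_{u'},\ \sigma|\beta_{t-u'}+g|<a\varepsilon\big)
$$
is even and log-concave, hence maximal at $g=0$. Conditioning on
$g=\beta_{t-u}-\beta_{t-u'}$ gives $\PP(H^y_u>t)\le\PP(H^y_{u'}>t)$. For $u'>t$ the right
hand side equals one.
\end{proof}

\begin{theo}\label{law}
For every continuous $b$, every $\nu<1$, and all initial data, the solution $W$ of
(\ref{reg}) is unique in law.
\end{theo}
\begin{proof}
By Proposition \ref{basic} we may assume $\nu\ge0$. Consider a solution from $(s,w,m)$, fix
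$t_1>s$, and put
$$
Z_t:=w-\nu m+\sigma(B_t-B_s)+K_{t\wedge t_1},\qquad
T(y):=\inf\{t\ge s:Z_t\ge ay\},\quad y\ge m .
$$
On $[s,t_1]$ we have $Z=W-\nu M$ and $aM_t=am\vee\sup_{u\le t}Z_u$, and $Z$ is reflected on
$b-\nu M$. The times $T(y)$ are finite. For fixed $y$ we have $T(y+)=T(y)$ a.s., because
$K$ is nondecreasing. Up to $T(m)$ the barrier is $b-\nu m$, so the law of $T(m)$ is the
same for all solutions.

Let $m_k:=m+k\varepsilon$ and $u:=T(m_k)$. By Skorokhod's lemma, $Z_t-am_k$ is given for
$t\ge u$ by (\ref{rho}), with $\nu M_v+am_k$ in place of $y$. For $v\le T(m_{k+1})\wedge t_1$
this quantity lies in $[m_k,m_{k+1}]$. Hence
$$
H^{m_k}_{u}\le T(m_{k+1})\le H^{m_{k+1}}_{u}.
$$
Let $Q_k(u,\cdot)$ be the law of $H^{m_k}_u$ for deterministic $u$. By the strong Markov
property of $B$, the conditional law of $T(m_{k+1})$ given $\F_{T(m_k)}$ lies
stochastically between $Q_k(T(m_k),\cdot)$ and $Q_{k+1}(T(m_k),\cdot)$.

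Let $S$ and $S'$ be the Markov chains which start with the law of $T(m)$ and use $Q_k$,
respectively $Q_{k+1}$, for the step from $k$ to $k+1$. Their laws do not depend on the
solution. By Proposition \ref{mono}, integrating the last variable of a nondecreasing
function $f(u_0,\dots,u_n)$ against $Q_j(u_{n-1},du_n)$ gives again a nondecreasing
function. Backward induction (cf.\ \cite{KKO}) therefore yields, in the stochastic order of
sequences,
\begin{equation}\label{sandwich}
(S_k)_{k\ge0}\ \preceq\ (T(m_k))_{k\ge0}\ \preceq\ (S'_k)_{k\ge0}\ \preceq\
(S_{k+1})_{k\ge0}.
\end{equation}
For the last inequality note that $(S_{k+1})_{k\ge0}$ has the same kernels as $S'$ and
starts from $S_1\ge S_0$.

If $\widetilde T$ belongs to a second solution, then
$(T(m_k))_k\preceq(\widetilde T(m_{k+1}))_k$ by (\ref{sandwich}), and vice versa. Letting
$\varepsilon=2^{-n}\to0$, we see that $T$ and $\widetilde T$ have the same joint law at the
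levels $y$ with $y-m$ dyadic. These times determine $M_{t_1}$. Moreover, for Borel sets
$D\subset[m,y)$ and $\lambda>0$,
$$
\EE\big[e^{-\lambda(T(y)-t_1)};\,M_{t_1}\in D\big]=
\EE\big[e^{-\sqrt{2\lambda}\,(ay-Z_{t_1})/\sigma};\,M_{t_1}\in D\big].
$$
So the law of $(Z_{t_1},M_{t_1})$, and hence that of $(W_{t_1},M_{t_1})$, is determined by
the initial data. Under a regular conditional probability given the past of $(W,B)$ up to
time $t$, a solution is a solution from $(t,W_t,M_t)$. The finite dimensional distributions
are therefore determined by induction, as in \cite[Theorem 6.2.3]{SV}.
\end{proof}

\begin{rem}\label{vol}
Let $(s,w,m)=(0,0,0)$. By Proposition \ref{mono} the chain $S$ is stochastically
nonincreasing in $\sigma$. Letting $\varepsilon\to0$ in (\ref{sandwich}), we obtain the
same for $T(1)$.
\end{rem}

\subsubsection{Identification of the regulator $K$ as a semimartingale local time}\label{S3}
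From now on $b$ is also locally of bounded variation, and $W$ solves (\ref{reg}) with
$\sigma=1$. Every solution of (\ref{main}) is of this form. Tanaka's formula for
$X=X^+$ gives
$$
\frac12L^0_t(X)=\int_0^t\I_{\{X=0\}}dX=K_t+\int_0^t\I_{\{X=0\}}(\nu\,dM-db).
$$
The measure $dM$ is carried by $\{Y=0\}$, and $dF$ does not charge $\{F=0\}$. Hence
$\I_{\{X=0\}}dM=\I_{\{F=0\}}db$, and
$$
K_t-\frac12L^0_t(X)=\int_0^t\I_{\{X=0\}}\big(1-\nu\I_{\{F=0\}}\big)\,db .
$$
Since $\nu<1$, Fubini's theorem shows that $W$ solves (\ref{main}) if and only if
\begin{equation}\label{atom}
\PP(X_t=0)=0\qquad\mbox{for $|db|$-a.e. }t>0 .
\end{equation}
Write $D_h(t):=b(t)-b(t-h)$. The inequality used in part (i) below is from
\cite[Section 2]{W}.

\begin{prop}\label{contact}
Let $t>0$.\\
(i) If $\liminf_{h\downarrow0}D_h(t)/\sqrt h<\infty$, then $\PP(X_t=0)=0$.\\
(ii) If $D_h(t)>0$ for small $h$, and $B_t-B_{t-h}=o(D_h(t))$ a.s.\ as $h\downarrow0$, then
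$\PP(X_t=0)>0$.
\end{prop}
\begin{proof}
(i) On $\{X_t=0\}$ we have $B_t-B_{t-h}\le D_h(t)-\nu(M_t-M_{t-h})$. If $F_t>0$, then
$M_t=M_{t-h}$ for small $h$. If $F_t=0$, then $0\le M_t-M_{t-h}\le D_h(t)$. In both cases
$$
B_t-B_{t-h}\le(1\vee a)\,D_h(t)^+\qquad\mbox{for all small }h .
$$
Along some deterministic sequence $h_k\downarrow0$ the right hand side is $O(\sqrt{h_k})$.
But $\limsup_k(B_t-B_{t-h_k})/\sqrt{h_k}=\infty$ a.s.\ by Blumenthal's zero-one law.

(ii) Choose $h_0\in(0,t)$ and $C$ such that $D_h(t)>0$ for $0<h\le h_0$ and
$$
A:=\{B_t-B_{t-h}\le\tfrac12D_h(t)\mbox{ for all }h\le h_0,\ \ \osc(B;[t-h_0,t])\le C\}
$$
has positive probability. Put $u:=t-h_0$, $\varepsilon:=\frac12D_{h_0}(t)$ and
$C_0:=C+\varepsilon+\osc(b;[0,t])$. Since $V\ge B$, there is $C_1$ such that
$$
A':=\{M_{u/2}>\max\nolimits_{[0,t]}b+C_0,\ \ X_{u/2}\le C_1\}
$$
has positive probability. Fix $C_2>C_1+|r|C_0$. Let $A''$ be the event that on $[u/2,u]$
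the increment of $B-b$ since time $u/2$ stays within $\varepsilon/2$ of the linear function
going from $0$ to $-C_2$. It has positive probability, and $A,A',A''$ are independent.

On their intersection, $B-b$ attains its minimum over $[u/2,t]$ at $t$, it falls by at least
$C_2$ over this interval, and $B_v-B_q\le C_0$ for $u/2\le q\le v\le t$. If $X$ had no zero
in $[u/2,t]$, then $K$ would be constant there, $V$ would grow by at most $C_0$, and
$X_t\le C_1-C_2+|r|C_0<0$. So $X_{t_0}=0$ for some $t_0\in[u/2,t]$. After $t_0$, and until
it reaches $M$, the process $W$ is given by
$$
W_v=\sup_{t_0\le q\le v}\big(b(q)+B_v-B_q\big).
$$
For $v\le t$ this is at most $\max_{[0,t]}b+C_0<M_{u/2}$. Hence the formula holds at $v=t$,
where it gives $W_t=b(t)$.
\end{proof}

We call a compact set $\Gamma\subset[0,\infty)$ {\it sparse} if it has Lebesgue measure zero
and its gaps, i.e.\ the bounded components $(u_i,v_i)$ of $\R\setminus\Gamma$, satisfy
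$\sum_i\sqrt{v_i-u_i}<\infty$.

We will use the one-sided differentiation theorem on the line. If $\mu$ is a signed Radon
measure, then for $|db|$-a.e.\ $t$ the quotient $\mu([t-h,t])/|db|([t-h,t])$ is defined and
converges, as $h\downarrow0$, to the density of the absolutely continuous part of $\mu$
with respect to $|db|$. This is Lebesgue's theorem after the continuous change of variable
$t\mapsto|db|([0,t])$.

\begin{theo}\label{exist}
Let $\nu<1$, $x\ge0$. The following are equivalent.\\
(i) Equation (\ref{main}) has a weak solution.\\
(ii) Condition (\ref{crit}) holds.\\
(iii) $(db)^+(\Gamma)=0$ for every sparse set $\Gamma$.\\
In this case the solution is unique in law. If $\nu\le\frac12$, it is pathwise unique and
strong.
\end{theo}
\begin{proof}
(ii)$\Rightarrow$(i). Take the solution from Proposition \ref{basic}. By Proposition
\ref{contact}(i) it satisfies (\ref{atom}).

(i)$\Rightarrow$(iii). Suppose that $\Gamma$ is sparse and $(db)^+(\Gamma)>0$. Let $\mu$ be
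the random measure with mass $\osc(B;[u_i,v_i])$ at each point $v_i$. Its expected total
mass is a constant times $\sum_i\sqrt{v_i-u_i}$, so it is a.s.\ finite. Since $\Gamma$ is a
null set,
$$
B_t-B_{\min\Gamma}=\sum_i\big(B_{t\wedge v_i}-B_{t\wedge u_i}\big),\qquad
t\in[\min\Gamma,\max\Gamma].
$$
This holds in $L^2$ for each $t$, and then a.s.\ for all $t$ because the series converges
uniformly. Consequently
$$
|B_t-B_{t-h}|\le\mu([t-h,t])\qquad\mbox{for }t\in\Gamma,\ t-h\ge\min\Gamma .
$$
The measure $\mu$ is atomic, hence singular to $|db|$. So a.s., for $|db|$-a.e.\ $t$, the
right hand side is $o(|db|([t-h,t]))$. Moreover $D_h(t)/|db|([t-h,t])\to1$ for
$(db)^+$-a.e.\ $t$. By Fubini's theorem, Proposition \ref{contact}(ii) applies to
$(db)^+$-a.e.\ $t\in\Gamma$. Thus (\ref{atom}) fails for every solution of (\ref{reg}).

(iii)$\Rightarrow$(ii). If (\ref{crit}) fails, there are $\varepsilon>0$ and a compact
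interval $I\subset[\varepsilon,\infty)$ of length $\varepsilon$ such that the compact set
\begin{equation}\label{Gamma}
\Gamma:=\{t\in I:\ D_h(t)\ge\varepsilon\sqrt h\ \mbox{ for all }0<h\le\varepsilon\}
\end{equation}
has $|db|(\Gamma)>0$. By the differentiation theorem $db=|db|$ on $\Gamma$. The set $\Gamma$
is Lebesgue null because $b$ is differentiable almost everywhere. Its gaps satisfy
$\varepsilon\sqrt{v_i-u_i}\le b(v_i)-b(u_i)$, which is summable. So $\Gamma$ is sparse and
$(db)^+(\Gamma)>0$.

The last assertions follow from Theorem \ref{law} and Proposition \ref{basic}.
\end{proof}

\begin{theo}\label{modulus}
Let $\varphi:[0,1]\to[0,1]$ be a concave increasing bijection. If
\begin{equation}\label{test}
\int_0^1\frac{dh}{\sqrt h\,\varphi(h)}=\infty,
\end{equation}
then (\ref{main}) has a solution whenever $(b(t+h)-b(t))^+=O(\varphi(h))$ locally uniformly
in $t$. If (\ref{test}) fails, there is a nondecreasing $b$ with $b(t+h)-b(t)\le\varphi(h)$
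for which (\ref{main}) has no solution, for any $\nu<1$ and $x\ge0$.
\end{theo}
\begin{proof}
Suppose that $b$ has the stated modulus and that there is no solution. Take $\Gamma$ from
(\ref{Gamma}). Since $b$ has a positive increment over each gap, we have
$db(\Gamma\cap J)\le C\varphi(h)$ for all intervals $J$ of length $h\le1$. So $\Gamma$ meets
at least $c/\varphi(h)$ of the intervals $[jh,(j+1)h]$, for some $c>0$. They lie in the
$h$-neighbourhood of $\Gamma$, whence
$$
\frac{c\,h}{\varphi(h)}\le2h+\sum_i\min(v_i-u_i,2h).
$$
The integral of the right hand side against $h^{-3/2}dh$ on $(0,1)$ is at most a constant
times $1+\sum_i\sqrt{v_i-u_i}$. So (\ref{test}) fails.

Conversely, let the integral be finite. Put $\ell_k:=\varphi^{-1}(2^{-k})$, so that
$\ell_{k+1}\le\ell_k/2$ by concavity. Let $\Gamma\subset[0,1]$ be the symmetric Cantor set
whose $k$-th generation consists of $2^k$ intervals of length $\ell_k$. It is sparse, since
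$$
\sum_{k\ge0}2^k\sqrt{\ell_k}=\int_0^1\sum_{k:\,2^k\le1/\varphi(h)}2^k\,\frac{dh}{2\sqrt h}
\le\int_0^1\frac{dh}{\sqrt h\,\varphi(h)}<\infty .
$$
Its natural probability measure gives mass at most $2^{1-k}\le4\varphi(h)$ to an interval of
length $h\in[\ell_{k+1},\ell_k]$. Let $4b$ be the distribution function of this measure and
apply Theorem \ref{exist}.
\end{proof}

\subsection{Strong solutions of (\ref{main}) for the square root curve and concluding
remarks}\label{root}
Throughout this section
$$
\tfrac12<\nu<1\ \ (\mbox{so that }r>1),\qquad x=0,\qquad b(t)=c\sqrt t,\quad c>0 .
$$
\subsubsection{The frequency of round trips}\label{R1}
By section \ref{S3}, equations (\ref{main}) and (\ref{reg}) coincide, and $B$ is an adapted
functional of $W$. So $(W,B)$ is unique in law. In particular its law is invariant under
Brownian scaling. Conditioning on an event of the germ $\sigma$-field of $W$ at time zero
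gives another solution, so this $\sigma$-field is trivial. An event which is invariant
under one nontrivial scaling agrees a.s.\ with a germ event. Hence each such scaling is
ergodic.

For $0\le\eta\le\frac14$ let $N^\eta(s,t)$ be the largest $n$ for which there are times
$s\le u_1<v_1<\dots<u_n<v_n\le t$ with
$$
Y_{u_i}\le\eta F_{u_i},\qquad X_{v_i}\le\eta F_{v_i},\qquad i=1,\dots,n .
$$
Thus $N:=N^0$ counts the passages of $W$ from its maximum to the curve.

\begin{prop}\label{moments}
For every $L>1$, the variables $\max_{[1,L]}M$, $\max_{[1,L]}F^{-1}$ and $N^{1/4}(1,L)$ have
moments of all orders, and $\sup_{c\le1}\EE[F_1^{-1}]<\infty$. For almost every path of $B$,
no solution of (\ref{quad}) which starts at a positive time with $F>0$ reaches $F=0$.
\end{prop}
\begin{proof}
The formulas in the proof of Proposition \ref{basic} give
$aM_t\le b(t)+2\sup_{[0,t]}|B|$. For $u<v\le t$ we have
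$$
B_v-B_u\le W_v-W_u\le F_t+b(t)-b(u).
$$
If $F_t\le f\le\frac12$ for some $t\in[1,L]$, then all increments of $B$ in $[t-f,t]$ are at
most $(1+c)f$. This interval contains one of the intervals $[jf/2,(j+1)f/2]$, which in turn
contains $\lfloor1/(2f)\rfloor$ consecutive intervals of length $f^2$. With $\Phi$ the
standard normal distribution function we obtain
$$
\PP\big(\min\nolimits_{[1,L]}F\le f\big)\le\frac{2L}{f}\,\Phi(1+c)^{\lfloor1/(2f)\rfloor}.
$$
The event that we have estimated depends only on $B$. So scaling and $f\downarrow0$ also give
the last assertion.

Each passage counted by $N^{1/4}$ contains an interval on which $X,Y>0$ and $X-Y$ goes from
$F/2$ to $-F/2$. On this interval $2B-b$ changes by at least $\min_{[1,L]}F$. Hence
$N^{1/4}(1,L)\le L\,(H\max_{[1,L]}F^{-1})^3$, where $H$ is the $\frac13$-H\"older seminorm
of $2B-b$ on $[1,L]$.
\end{proof}

By scaling and the Borel-Cantelli lemma, a.s.\ $F_t>0$ for all $t>0$, and
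\begin{equation}\label{logs}
\frac{\log F_t}{\log t}\to\frac12,\qquad\frac{\log M_t}{\log t}\to\frac12\qquad
\mbox{as }t\to0\mbox{ and as }t\to\infty .
\end{equation}
For fixed $t>0$ we have $X_t>0$ a.s.\ by Proposition \ref{contact}(i). Also $Y_t>0$ a.s.,
because on $\{Y_t=0\}$ the regulator $K$ is constant near $t$, so that $B_t\ge B_{t-h}$ for
all small $h$.

Let ${\bf n}$ be the It\^o measure of the excursions $e$ of $\sup B-B$, indexed by $\sup B$,
and let $\zeta$ be their lifetime. Thus ${\bf n}(\max e\ge y)=1/y$ and
${\bf n}(\zeta>h)=\sqrt{2/(\pi h)}$, see \cite[chapter XII]{RY}. Let $T(y)$ be the hitting
time of $y$ by $W$, and put
$$
J(\theta,c):={\bf n}\big(e(h)\ge1-\sqrt{\theta+c^2h}\ \mbox{ for some }h<\zeta\big),\qquad
\Lambda(c):=a\,\EE\big[J(c^2T(1),c)\big].
$$

\begin{prop}\label{rate}
The function $\Lambda$ is finite and strictly increasing, $\Lambda(0+)=a$, and
$\Lambda(c)\ge ac\sqrt{2/\pi}$. Almost surely
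\begin{equation}\label{lln}
\lim_{t\to\infty}\frac{N(1,t)}{\log t}=\lim_{t\to0}\frac{N(t,1)}{\log(1/t)}
=\frac{\Lambda(c)}2 .
\end{equation}
Moreover $N^\eta(1,t)/\log t$ converges a.s., as $t\to\infty$, to a constant
$\vartheta_\eta$, and $\vartheta_\eta\downarrow\Lambda(c)/2$ as $\eta\downarrow0$.
\end{prop}
\begin{proof}
The process $(W_{t/c^2})_{t\ge0}$ solves (\ref{reg}) with the curve $\sqrt t$ and
$\sigma=1/c$. It hits $1$ at time $\theta_c:=c^2T(1)<1$. By Remark \ref{vol} with $t_1=1$,
$\theta_c$ is stochastically nondecreasing in $c$. The function $J$ is nondecreasing in
$\theta$ and strictly increasing in $c$. From $\sqrt{\theta+c^2h}\le\sqrt\theta+c\sqrt h$ and
the scaling of ${\bf n}$ we get
$$
J(0,c)\le J(\theta,c)\le\frac{J(0,c)}{1-\sqrt\theta}.
$$
Furthermore
$$
{\bf n}(\zeta>c^{-2})\le J(0,c)\le{\bf n}(\max e\ge\tfrac12)+{\bf n}(\zeta>(2c)^{-2}),
$$
and $J(0,c)\downarrow{\bf n}(\max e\ge1)=1$ as $c\downarrow0$. By scaling $T(1)$ has the law
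of $M_1^{-2}$, so that $\EE[(1-\sqrt{\theta_c})^{-1}]=1+c\,\EE[F_1^{-1}]$. Together with
Proposition \ref{moments} this proves the assertions on $\Lambda$.

From a stopping time at which $Y=0$ until the next zero of $X$, the process $Y$ is a
reflecting Brownian motion with regulator $V=aM$. Its excursion $e$ at the level $M=y$ starts
at time $T(y)$. It brings $W$ to the curve if and only if $e(h)\ge y-c\sqrt{T(y)+h}$ for
some $h<\zeta$. The ${\bf n}$-measure of these excursions is $y^{-1}J(c^2T(y)/y^2,c)$. We
apply the compensation formula to each of these successive periods and add the results. It
follows that the levels $y$ from which $W$ descends to the curve form a point process with
intensity $\Lambda(c)\,dy/y$. In the variable $\log y$ it is stationary and ergodic, so
(\ref{logs}) gives (\ref{lln}).

Finally $N^\eta+1$ is subadditive. By Kingman's theorem $\vartheta_\eta$ exists and equals
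$\inf_n n^{-1}\EE[N^\eta(1,e^n)+1]$. By compactness $N^\eta(1,e^n)\downarrow N(1,e^n)$ as
$\eta\downarrow0$. Dominated convergence gives $\inf_{\eta>0}\vartheta_\eta=\vartheta_0$.
\end{proof}

Since $a\log r=\frac{\log r}{1+r}<1$, the number
\begin{equation}\label{cstar}
c_*(\nu):=\sup\{c>0:\ \Lambda(c)\log r<1\}
\end{equation}
is positive and finite. We have $\Lambda(c)\log r<1$ for $c<c_*(\nu)$, and
$\Lambda(c)\log r>1$ for $c>c_*(\nu)$.

\subsubsection{Pathwise uniqueness below the critical value}\label{R2}
The argument combines local stability with controllability, as is usual in proofs of
synchronization by noise (see e.g.\ \cite{FGS}). For two solutions of (\ref{quad}) with the
same driving path we write $\|\delta\|:=|\delta X|+|\delta Y|$.

\begin{prop}\label{below}
If $\Lambda(c)\log r<1$, then the solution of (\ref{main}) is pathwise unique and strong.
\end{prop}
\begin{proof}
{\it Step 1: local stability.} Choose $\eta\in(0,\frac14]$ with
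$\vartheta_\eta\log r<\frac12$. Consider two solutions on $[1,t]$, and let $X,Y,F,N^\eta$
refer to the first. We claim that if $\|\delta\|\le\eta F$ on $[1,t]$, then
\begin{equation}\label{growth}
\|\delta_t\|\le r^{N^\eta(1,t)+1}\|\delta_1\| .
\end{equation}
Cut $[1,t]$ at the first time at which $Y\le\eta F$, then at the next time at which
$X\le\eta F$, and so on. On the intervals of the first kind $V$ is constant for both
solutions. There $\delta X$ moves monotonically towards zero and $\delta X+\delta Y$ is
constant, so $\|\delta\|$ does not increase. On the intervals of the second kind $K$ is
constant for both solutions. There $\delta Y$ moves monotonically towards zero and
$\delta X-r\,\delta Y$ is constant, so $\|\delta\|$ grows at most by the factor $r$. There are
at most $N^\eta(1,t)+1$ intervals of the second kind. This proves (\ref{growth}).

For the solution of (\ref{main}), (\ref{logs}) and Proposition \ref{rate} give a.s.
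\begin{equation}\label{radius}
R:=\inf_{t\ge1}\eta F_t\,r^{-N^\eta(1,t)-1}>0,\qquad r^{N^\eta(1,t)}=o(\sqrt t).
\end{equation}
By (\ref{growth}) and continuity, $\|\delta_1\|<R$ implies $\|\delta_t\|=o(\sqrt t)$.
Conditioning on $(X_1,Y_1)$, we find a point $z=(x_0,y_0)\in(0,\infty)^2$ and
$\varepsilon>0$ such that the solution started from $z$ at time $1$ satisfies (\ref{radius})
with $R>\varepsilon$ with positive probability. This event depends only on the increments of
$B$ after time $1$. On it, any two solutions which are within $\varepsilon$ of $z$ at time $1$
are at distance $o(\sqrt t)$ from each other.

{\it Step 2: two copies.} Let $W,W'$ be conditionally independent copies of the solution
given $B$. They solve (\ref{main}) in a common filtration (see \cite{Ku}), and the law of
$(W,W',B)$ is scale invariant. Suppose that $A:=\{W\ne W'\}$ has positive probability. If
$\delta_t=0$ for some $t>0$, then $\delta$ vanishes from then on. Hence $A\in\F_{0+}$. Since
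$\PP(\delta_t\ne0)$ does not depend on $t$, we have $\delta_t\ne0$ for all $t>0$, a.s.\ on
$A$. We condition on the scale invariant event $A$. Then $B$ is still a Brownian motion, and
$\|\delta_t\|/\sqrt t$ is strictly positive, with a law that does not depend on $t$. So it
tends to zero with probability zero. By Step 1 and scaling, we reach a contradiction if for
some $t$ both $(X_t,Y_t)/\sqrt t$ and $(X'_t,Y'_t)/\sqrt t$ are within $\varepsilon$ of $z$
with positive probability.

{\it Step 3: controllability.} Restrict to an event of positive probability in $\F_1$ on
which both states at time $1$ are bounded, and recall that $X_1,X'_1>0$. For large $t$
consider the driving path which rises linearly by $a(x_0+y_0+c)\sqrt t$ on $[1,2]$ and falls
linearly by $y_0\sqrt t$ on $[2,t]$. At time $2$ both solutions are at their maxima, which are
$(x_0+y_0+c)\sqrt t+O(1)$. Neither touches the curve during $[1,t]$, and at time $t$ both
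states are $z\sqrt t+O(1)$. Only $V$ and $V'$ move, and they depend continuously on the
driving path. So the same holds for all paths in a uniform neighbourhood, which has positive
Wiener measure. This is the required contradiction.

Hence $W=W'$ a.s., so that $W$ is an adapted functional of $B$. Since $(W,B)$ is unique in
law, every solution is this same functional of its noise.
\end{proof}

\subsubsection{Absence of strong solutions above the critical value}\label{R3}
Here we need the exact effect of a small perturbation. Since $F>0$, the zeros of $X$ and of
$Y$ in $(0,\infty)$ fall into alternating blocks, which are locally finite in number. We call
the first zero of a block a {\it switching time}, and the last time before it at which $X=Y$
a {\it cut}. A {\it cell} is an interval between consecutive cuts. It contains exactly one
block.

Let $I$ be a compact interval on which exactly one of $X,Y$ has zeros. Its {\it margin}
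$\mu(I)$ is the smallest of three numbers: the increment over $I$ of the regulator of this
coordinate, the value of this coordinate at the left endpoint, and the minimum over $I$ of the
other coordinate. For a cell the second number can be omitted, since $X=Y$ at a cut.

Perturb the state at the left endpoint of $I$ by $\delta$, where $r\|\delta\|<\mu(I)$. By
Skorokhod's lemma the other coordinate stays positive for the perturbed solution, and the
regulator absorbs the perturbation of the vanishing coordinate completely. So over $I$ the
perturbation is transformed linearly:
\begin{equation}\label{linear}
(\delta X,\delta Y)\mapsto\left\{\begin{array}{ll}
(0,\ \delta X+\delta Y)&\mbox{if $X$ has zeros in }I,\\
(\delta X-r\,\delta Y,\ 0)&\mbox{if $Y$ has zeros in }I.\end{array}\right.
\end{equation}

\begin{prop}\label{margin}
Let $\gamma>0$. Almost surely there is $C<\infty$ such that every cell with left endpoint
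$t\le1$ has margin at least $C^{-1}t^{1/2+\gamma}$.
\end{prop}
\begin{proof}
By scaling and the Borel-Cantelli lemma it suffices to show that, as $\eta\downarrow0$,
\begin{equation}\label{small}
\PP\big(\mbox{some cell with left endpoint in $[1,e]$ has margin}\le\eta\big)=O(\eta^{1/3}).
\end{equation}
Let $f:=\eta^{1/3}>2\eta$. By Proposition \ref{moments} and scaling, outside an event of
probability $O(f)$ we have $\inf_{t\ge1}F_t\ge f$ and $N(1,e)\le1/f$. We work outside this
event. The cells in (\ref{small}) then belong to the first $2/f+3$ switching times after time
$1$, which are stopping times. Let $\tau$ be one of them.

Suppose that $X_\tau=0$. If $K$ grows by at most $\eta$ in the cell, then by (\ref{quad}),
and since $b$ increases, $B-B_\tau$ stays above $-\eta$ until the next switching time, where
it is at least $f-\eta$. This has probability at most $\eta/f$. Next, $Y\ge f/2$ between the
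left endpoint of the cell and $\tau$. If $Y\le\eta$ somewhere in the cell, let $\tau'$ be the
first time after $\tau$ with $Y=\eta$. After $\tau'$ the process $Y$ returns to $f/2$ without
hitting zero. By (\ref{quad}), $B_{\tau'}-B$ then reaches $f/2-\eta$ before $-\eta$. This has
probability at most $2\eta/f$.

If $Y_\tau=0$, the same two estimates hold with $V$, $X$, $-B$ in place of $K$, $Y$, $B$. For
the second one we use that $b$ increases and that $V$ is constant while $X<f/2$. Summing over
$\tau$ gives the bound $O(f)+O(\eta/f^2)$, which is (\ref{small}).
\end{proof}

The next proof rests on a principle from the theory of random dynamical systems (cf.\
\cite{LY}): an expanding random map cannot concentrate an absolutely continuous law near a
point.

\begin{prop}\label{above}
If $\Lambda(c)\log r>1$, then $M_1$ is not a measurable function of $B$.
\end{prop}
\begin{proof}
Let $0<\varepsilon<1$. For $w\in[b(\varepsilon),M_\varepsilon]$ let $\psi_\varepsilon(w)$ be
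the maximum at time $1$ of the solution from $(\varepsilon,w,M_\varepsilon)$ driven by $B$.
It is well defined by Proposition \ref{moments}, and $\psi_\varepsilon(W_\varepsilon)=M_1$.
The function $\psi_\varepsilon$ depends only on $M_\varepsilon$ and on
${\cal G}_\varepsilon:=\sigma(B_t-B_\varepsilon:t\ge\varepsilon)$. Call $w$
{\it $\kappa$-stretched} if it lies in an open interval on which $\psi_\varepsilon$ is affine
and whose image has length at least $2\kappa$.

{\it Step 1: there is $\kappa>0$ such that}
\begin{equation}\label{stretch}
q:=\liminf_{\varepsilon\downarrow0}\PP(W_\varepsilon\mbox{ is $\kappa$-stretched})>0 .
\end{equation}
Let $A_\varepsilon$ be the event that after time $\varepsilon$ the process $Y$ vanishes before
$X$ does. Its probability $p$ is positive and does not depend on $\varepsilon$. On
$A_\varepsilon$ let $I_0$ be the interval from $\varepsilon$ to the cut which precedes the
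next zero of $X$. Let $I_*$ be the interval from the cut of the last switching time before $1$
to time $1$. A regulator increases immediately after its coordinate hits zero, so
$\mu(I_0)$ and $\mu(I_*)$ are a.s.\ positive. The law of $\mu(I_0)/\sqrt\varepsilon$ given
$A_\varepsilon$ does not depend on $\varepsilon$. Up to an event whose probability tends to
zero, on $A_\varepsilon$ the interval $[\varepsilon,1]$ consists of $I_0$, a number of cells,
and $I_*$.

Replacing $W_\varepsilon$ by $W_\varepsilon+\xi$ means $\delta_\varepsilon=(\xi,-\xi)$. As
long as (\ref{linear}) applies, $I_0$ turns this into $((1+r)\xi,0)$. The later intervals act
alternately by $(d,0)\mapsto(0,d)$ and $(0,d)\mapsto(-rd,0)$. If $k$ of them contain zeros of
$Y$, then
$$
\psi_\varepsilon(W_\varepsilon+\xi)-M_1=\delta X_1+\delta Y_1=(1+r)(-r)^k\xi .
$$
Let $(1+r)r^k|\xi|\le\kappa$. Each passage counted by $N(t,1)$ starts in a different interval
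with zeros of $Y$. So the perturbation enters the interval with left endpoint $t$ with
$$
\|\delta_t\|\le\kappa\,r^{1-N(t,1)} .
$$
By (\ref{lln}) there is $\gamma>0$ such that a.s.\ $r^{-N(t,1)}=O(t^{1/2+\gamma})$ on $(0,1]$.
By Proposition \ref{margin} there is therefore a random $\kappa_0>0$, not depending on
$\varepsilon$, such that $r\|\delta_t\|<\mu(I)$ for all the cells and for $I_*$ whenever
$\kappa\le\kappa_0$. Fix $\kappa>0$ with $\PP(\kappa_0<\kappa)\le p/2$. Since
$\|\delta_\varepsilon\|=O(\varepsilon^{1/2+\gamma})$, the condition
$r\|\delta_\varepsilon\|<\mu(I_0)$ fails on $A_\varepsilon$ with probability tending to zero.
Hence (\ref{stretch}) holds with $q\ge p/2$.

{\it Step 2: the law of $(X_1/F_1,F_1)$ is absolutely continuous with respect to the product
$\pi$ of Lebesgue measure on $[0,1]$ and the law of $F_1$.} Almost surely there is $n$ such that
$X,Y>0$ on $[1-1/n,1]$. On this event $F_1$ agrees with an $\F_{1-1/n}$-measurable variable,
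and $X_1$ agrees with such a variable plus $B_1-B_{1-1/n}$. So $(X_1,F_1)$ a.s.\ avoids any
given Borel set whose sections at fixed second coordinate are Lebesgue null. This proves the
claim. Consequently
$$
\omega(s):=\sup\big\{\PP\big((X_1/F_1,F_1)\in D\big):\ \pi(D)\le s\big\}\to0
\qquad\mbox{as }s\downarrow0 .
$$

{\it Step 3.} Suppose that $M_1$ is a function of $B$. By martingale convergence
$y_\varepsilon:=\EE[M_1\,|\,{\cal G}_\varepsilon]\to M_1$ in probability as
$\varepsilon\downarrow0$. For $\eta>0$ let $S_\varepsilon$ be the set of $\kappa$-stretched
$w$ with $|\psi_\varepsilon(w)-y_\varepsilon|\le\eta$. By (\ref{stretch}),
$$
\liminf_{\varepsilon\downarrow0}\PP(W_\varepsilon\in S_\varepsilon)\ge q .
$$
The maximal open intervals on which $\psi_\varepsilon$ is affine are disjoint. Each of those
which meet $S_\varepsilon$ has an image of length at least $2\kappa$, so $S_\varepsilon$
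occupies at most the fraction $\eta/\kappa$ of it. Thus $S_\varepsilon$ has Lebesgue measure
at most $\eta F_\varepsilon/\kappa$. This set depends only on $F_\varepsilon$ and
${\cal G}_\varepsilon$. The pair
$(X_\varepsilon/F_\varepsilon,F_\varepsilon/\sqrt\varepsilon)$ is independent of
${\cal G}_\varepsilon$ and has the law of $(X_1/F_1,F_1)$. Conditioning on
${\cal G}_\varepsilon$ gives $\PP(W_\varepsilon\in S_\varepsilon)\le\omega(\eta/\kappa)$. For
small $\eta$ this is less than $q$, a contradiction.
\end{proof}

Propositions \ref{rate}, \ref{below} and \ref{above}, together with the Yamada-Watanabe
theorem, give:

\begin{theo}\label{phase}
Let $\frac12<\nu<1$, $x=0$, $b(t)=c\sqrt t$, and let $c_*(\nu)$ be defined by (\ref{cstar}).
Then
$$
0<c_*(\nu)\le\frac{\sqrt{\pi/2}}{(1-\nu)\log\frac{\nu}{1-\nu}} .
$$
For every $c>0$ equation (\ref{main}) has a weak solution, which is unique in law. If
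$c<c_*(\nu)$, it is pathwise unique and strong. If $c>c_*(\nu)$, there is no strong solution
and pathwise uniqueness fails.
\end{theo}

\begin{rem}
For $\nu=0$, Theorem \ref{exist} is a statement about ordinary Brownian motion reflected on a
continuous curve of locally bounded variation. Its Skorokhod regulator equals
$\frac12L^0(W-b)$ if and only if (\ref{crit}) holds.
\end{rem}

\begin{rem}\label{open}
For $\nu\le\frac12$, condition (\ref{crit}) is necessary and sufficient for (\ref{main}) to
have a pathwise unique strong solution. For $\nu>\frac12$ it is necessary and sufficient for
weak well-posedness, and Theorem \ref{phase} shows that any criterion for strong solvability
has to distinguish a curve from its constant multiples. We have such a criterion only for the
curves $c\sqrt t$ with $c\ne c_*(\nu)$. Both proofs need an exponential rate in logarithmic
time, and they give no information when $\Lambda(c)\log r=1$.
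\end{rem}

\end{document}
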